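\documentclass[12pt]{amsart}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Kiselev's interpolation theorem and the beta integral]
{A proof of Kiselev's interpolation theorem by the beta integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kiselev's theorem that two restricted weak type
bounds for an integral operator imply Lorentz space bounds for its maximal
function. Euler's beta integral and H\"older's inequality replace the dyadic
decomposition or induction of earlier proofs. The original statement needs a
restriction on the exponents, and we find the exact one.
\end{abstract}

\maketitle

\section{Introduction}

Kiselev \cite{Kis} showed that the hypotheses of the Marcinkiewicz theorem
can control not only an integral operator but also the supremum of its
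truncations, and so give a.e.\ convergence. The purpose of this note is to
derive his theorem from one elementary identity.

The setting is the following. Let $(X,\mu)$ and $(Y,\nu)$ be measure spaces.
Let $A(k,x)$ be a measurable kernel on $Y\times X$ such that, for a.e.\ $k$,
the function $A(k,\cdot)$ is integrable on sets of finite measure. Given an
increasing family of measurable sets $\Omega_t\subset X$, $t\in\mathbb R$, put
\begin{gather}
Tf(k)=\int_X A(k,x)f(x)\,d\mu(x), \label{T}\\
M_Tf(k)=\sup_t\Big|\int_{\Omega_t}A(k,x)f(x)\,d\mu(x)\Big|. \label{M}
\end{gather}
These are defined at first for simple functions, whose supports are always
taken to have finite measure, and are extended by continuity. The Lorentz
quasinorms are normalized by $\|\chi_E\|_{pq}=\mu(E)^{1/p}$, and
$\|\cdot\|_{\infty q}$ means $\|\cdot\|_\infty$.

\begin{theorem}
Let $1\le p_i,s_i\le\infty$, $s_1>s_2$, $p_1\ne p_2$, and assume that
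\begin{equation}\label{hyp}
\|Tf\|_{s_i\infty}\le C_i\|f\|_{p_i1},\qquad i=1,2.
\end{equation}
If $p_i<s_i$ for at least one $i$, then for all $0<r<1$ and $1\le q\le\infty$
\begin{equation}\label{main}
\|M_Tf\|_{s_rq}\le C\|f\|_{p_rq},
\end{equation}
where $1/p_r=(1-r)/p_1+r/p_2$ and $1/s_r=(1-r)/s_1+r/s_2$. The constant
depends only on $C_1$, $C_2$, $r$ and the exponents.
\end{theorem}

\begin{remark}
The condition that $p_i<s_i$ for some $i$ is absent from the statement in the
preprint \cite{Kis}, but it is necessary. For every choice of exponents
violating it, the Appendix gives an operator for which \eqref{main} fails for
all $r$ and $q$. So the theorem above covers exactly the exponents for which
that statement is true. The proof in \cite{Kis} applies when $p_r<s_r$: it
uses the inequality
$\|\sup_l|g_l|\,\|_{sq'}^{q'}\le\sum_l\|g_l\|_{sq'}^{q'}$ with an exponent
$q'>p$, and this inequality requires $q'\le s$.
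\end{remark}

The theorem descends from results of Paley \cite{Pal} and Zygmund \cite{Zyg},
and Kiselev's proof follows Paley's dyadic method. The shortest earlier route
known to us also needs $p_r<s_r$. It places the maximal inequality of Christ
and Kiselev \cite{CK}, whose matrix form goes back to Bennett \cite{Ben1},
between two applications of the Marcinkiewicz theorem. The work then lies in
that inequality. In \cite{CK} it is proved by building a dyadic tree of sets,
expanding each $\Omega_t$ along the tree, and summing over generations. Tao
\cite[Theorem 8.7 and Corollary 8.8]{Tao} linearizes the supremum, cuts the
resulting triangular sum into a rectangle and two smaller triangles, and
closes an induction. Masty{\l}o and Sinnamon \cite{MS} extend this method to
function lattices.

We keep the two interpolations and prove the inequality between them (the
Lemma below) with no dyadic decomposition, linearization or induction. The
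maximal function is dominated pointwise by one explicit function, whose norm
is estimated by changing the order of integration. The same function is then
used for the exponents $p_r\ge s_r$, which the earlier proofs do not reach.

The ingredients have the following sources. The identity is the one behind
Abel's integral equation. Da Prato, Kwapie\'n and Zabczyk \cite{DKZ} combined
it with H\"older's inequality in their factorization method for stochastic
convolutions. A discrete relative, the square root of the summation matrix, is
a known tool for triangular truncation (see \cite{Ben2}). We take the
parametrization by the mass of $|f|^p$ from \cite{CK}, and the averaging over
jumps from \cite{Kis}. Expanding a cutoff in exponentials, as we do for
$p_r\ge s_r$, is the classical device of completing a sum. What appears to be
new is the use of the factorization method for this theorem, and the exact
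range of exponents.

\section{Proof of the main result}

We use the Marcinkiewicz theorem in the following form
\cite[Chapter V, Theorem 3.15]{SW}. \emph{If a sublinear operator $R$ on
simple functions satisfies \eqref{hyp}, with $p_1\ne p_2$ and $s_1\ne s_2$ in
$[1,\infty]$, then $\|Rf\|_{s_rq}\le C\|f\|_{p_rq}$ for $0<r<1$ and
$1\le q\le\infty$.} Here and below, $C$ depends only on $C_1$, $C_2$ and the
exponents involved. Note that $1<p_r,s_r<\infty$.

\medskip
\noindent\textbf{Proof.} Fix $t_1<\dots<t_n$, and let $M$ be the sublinear
operator
\[
Mf=\max_j|T(f\chi_{\Omega_{t_j}})|.
\]
The main task is to show that, for simple $f$,
\begin{equation}\label{fin}
\|Mf\|_{s_rq}\le C\|f\|_{p_rq}.
\end{equation}
For a given $f$ this involves only finitely many sets $E$ of finite measure
and the functions $T\chi_E\in L_{s_2\infty}$, so we may take both measures to
be $\sigma$-finite.

\begin{lemma}
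Let $1\le p<s<\infty$. If $\|Tf\|_s\le B\|f\|_p$ for all simple $f$, then
$\|Mf\|_s\le C_{p,s}B\|f\|_p$ for all simple $f$.
\end{lemma}

\begin{proof}
We may assume that $f$ vanishes outside $\Omega_{t_n}$. Write $f=\sum f_j$,
where $f_j$ is the restriction of $f$ to
$\Omega_{t_j}\setminus\Omega_{t_{j-1}}$ and $\Omega_{t_0}=\emptyset$, and omit
the terms that vanish a.e. Cut $[0,1]$ into consecutive intervals $I_j$ of
lengths $\|f_j\|_p^p/\|f\|_p^p$, and for $h\in L_p[0,1]$ set
\[
Sh=\sum_j\Big(\frac1{|I_j|}\int_{I_j}h\Big)Tf_j .
\]
Each $T(f\chi_{\Omega_{t_j}})$ equals $S\chi_{[0,v]}$ for some $v\in[0,1]$.
Since the $f_j$ have disjoint supports, Jensen's inequality gives
\begin{equation}\label{S}
\|Sh\|_s\le B\|f\|_p
\Big(\sum_j|I_j|\,\Big|\frac1{|I_j|}\int_{I_j}h\Big|^p\Big)^{1/p}
\le B\|f\|_p\|h\|_p .
\end{equation}

Choose $\alpha$ with $1/s<\alpha<1/p$. Let $h_z(u)=(z-u)^{-\alpha}$ for $u<z$,
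and $h_z(u)=0$ otherwise. Euler's integral
$\int_u^v(v-z)^{\alpha-1}(z-u)^{-\alpha}\,dz=\pi/\sin\pi\alpha$ says that
\[
\chi_{[0,v)}(u)=\frac{\sin\pi\alpha}{\pi}\int_0^v(v-z)^{\alpha-1}h_z(u)\,dz,
\qquad 0\le u,v\le1.
\]
Averaging in $u$ over each $I_j$, we get
\begin{equation}\label{abel}
S\chi_{[0,v]}=\frac{\sin\pi\alpha}{\pi}\int_0^v(v-z)^{\alpha-1}Sh_z\,dz .
\end{equation}
As $\alpha>1/s$, the function $z^{\alpha-1}$ lies in $L_{s'}[0,1]$, where
$s'=s/(s-1)$. So H\"older's inequality gives, pointwise on $Y$,
\[
Mf\le CG,\qquad G=\Big(\int_0^1|Sh_z|^s\,dz\Big)^{1/s}.
\]
As $\alpha<1/p$, we have $\|h_z\|_p^p\le(1-\alpha p)^{-1}$. So Fubini's
theorem and \eqref{S} give
\begin{equation}\label{G}
\|G\|_s=\Big(\int_0^1\|Sh_z\|_s^s\,dz\Big)^{1/s}\le CB\|f\|_p ,
\end{equation}
which proves the Lemma.
\end{proof}

\noindent\emph{The case $p_r<s_r$.} For $a$ near $r$ we have $p_a<s_a$, and
the Marcinkiewicz theorem with $q=p_a$ gives
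\begin{equation}\label{strong}
\|Tf\|_{s_a}\le\|Tf\|_{s_ap_a}\le C\|f\|_{p_a}.
\end{equation}
By the Lemma, $\|Mf\|_{s_a}\le C\|f\|_{p_a}$. The Marcinkiewicz theorem for
$M$, with one such $a$ on each side of $r$, gives \eqref{fin}.

\medskip
\noindent\emph{Passage to the limit.} The step from \eqref{fin} to
\eqref{main} is routine. If $f$ is simple with support $E$, choose a countable
set of parameters on which the values of $\mu(E\cap\Omega_t)$ are dense among
all its values. The sets are nested and $A(k,\cdot)f$ is integrable, so the
supremum in \eqref{M} may be restricted to these parameters. Monotone
convergence now gives \eqref{main}.

For general $f\in L_{p_rq}$, take simple $g_m\to f$ pointwise with
$|g_m|\le|f|$, and take $a,b$ near $r$ with $p_a<p_r<p_b$. The $g_m$ converge
in $L_{p_a1}$ on $\{|f|>1\}$ and in $L_{p_b1}$ on $\{|f|\le1\}$, so
$M_T(g_m-g_l)\to0$ in measure. Hence, along a subsequence and for a.e.\ $k$,
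the integrals $\int_{\Omega_t}A(k,x)g_m(x)\,d\mu(x)$ converge uniformly in
$t$. The limit is the integral in \eqref{M} when that converges absolutely,
and is its definition by continuity otherwise. Fatou's lemma gives
\eqref{main}.

This completes the proof in the range covered by the earlier arguments. It
remains to prove \eqref{fin} for the other exponents.

\medskip
\noindent\emph{The case $p_r\ge s_r$.} Since $p_i<s_i$ for some $i$, there is
$b\in(0,1)$ with $p_b<s_b$. By \eqref{strong} we may use the construction of
the Lemma with $(p,s)=(p_b,s_b)$ and $f=\chi_E$, where
$E\subset\Omega_{t_n}$ and $0<\mu(E)<\infty$. We apply $S$ to functions on
$\mathbb R$ by restricting them to $[0,1]$.

Put $F(v)=S\chi_{[0,v]}$ and $\epsilon=\alpha-1/s$. Subtracting two instances
of \eqref{abel} gives, for $0\le v<w\le1$,
\[
|F(w)-F(v)|\le
\big\|(w-\cdot)_+^{\alpha-1}-(v-\cdot)_+^{\alpha-1}\big\|_{L_{s'}(\mathbb R)}\,G
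=C(w-v)^\epsilon G .
\]
The norm is finite because $(1-\alpha)s'<1<(2-\alpha)s'$, and the equality
follows by scaling. Since $F$ is constant on $[1,\infty)$, the resulting bound
holds for all $0\le v<w$. For $0\le v\le1$ and $\rho>0$, the trapezoid
$\phi=\chi_{[0,v]}*\rho^{-1}\chi_{[0,\rho]}$ therefore satisfies
\[
S\phi=\frac1\rho\int_0^\rho\big(F(v+y)-F(y)\big)\,dy,
\qquad |F(v)-S\phi|\le C\rho^\epsilon G.
\]
Also $|\hat\phi(\xi)|\le C(1+|\xi|)^{-1}|\rho\xi|^{-\eta}$ for any
$0<\eta<1$. With $e_\xi(u)=e^{i\xi u}$, Fourier inversion gives
\[
|S\phi|\le C\rho^{-\eta}H,\qquad
H=\int_{\mathbb R}\frac{|Se_\xi|}{|\xi|^\eta(1+|\xi|)}\,d\xi .
\]
Adding the two bounds and minimizing over $\rho$ at each point of $Y$, we get
\begin{equation}\label{GH}
M\chi_E\le CG^\theta H^{1-\theta},\qquad \theta=\frac{\eta}{\epsilon+\eta}.
\end{equation}

Take $\eta$ so small that $r=\theta b+(1-\theta)a$ for some $a\in(0,1)$. Each
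$Se_\xi$ equals $Tg$ for a simple $g$ with $|g|\le\chi_E$, so the
Marcinkiewicz theorem with $q=1$ gives $\|Se_\xi\|_{s_a}\le C\mu(E)^{1/p_a}$.
By Minkowski's inequality the same bound holds for $H$. Now \eqref{G},
\eqref{GH} and H\"older's inequality yield
\[
\|M\chi_E\|_{s_r}\le C\|G\|_{s_b}^\theta\|H\|_{s_a}^{1-\theta}
\le C\mu(E)^{1/p_r}.
\]
A nonnegative simple $f$ is a sum $\sum c_l\chi_{E_l}$ with $c_l>0$ and nested
$E_l$, and then $\|f\|_{p_r1}=\sum c_l\,\mu(E_l)^{1/p_r}$. So by sublinearity
$\|Mf\|_{s_r}\le C\|f\|_{p_r1}$ for all simple $f$. This argument is valid for
every $r\in(0,1)$, and the Marcinkiewicz theorem gives \eqref{fin}. The
passage to the limit is unchanged. \qed

\medskip
The proof of the Lemma gives an explicit constant. Put $\delta=1/p-1/s$ and
$\alpha=1/(p(1+\delta))$. Then $\alpha p=(1-\alpha)s'=1/(1+\delta)$, so we may
take
\[
C_{p,s}=\frac{\sin\pi\alpha}{\pi}\Big(1+\frac1\delta\Big)^{1+\delta}.
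\]
For small $\delta$ this is less than the constant $(1-2^{-\delta})^{-1}$ of
\cite{CK}. In the theorems of Paley and Zygmund, on bounded orthonormal
systems and on the Fourier integral, one has $1<p<2$ and $s=p'$. There this
choice is always $\alpha=1/2$.

\section*{Appendix}

Let $s_1>s_2$ and $p_1\ne p_2$, and suppose that $p_i\ge s_i$ for both $i$. We
construct an operator that satisfies \eqref{hyp} and violates \eqref{main} for
all $r$ and $q$. The obstruction is the familiar one for triangular
truncation, the Hilbert kernel (see \cite{KP}).

For $L\ge1$, let $K_L$ be the operator on $[0,2]$ whose kernel is $1/(k-x)$
for $|k-x|>e^{-L}$ and zero otherwise. By Young's inequality its norm on
$L_{s_1}$ is at most $4L$. Since $1\le s_2<\infty$, truncated Hilbert
transforms are of weak type $(s_2,s_2)$ uniformly in the truncation
\cite[Chapter II]{St}. On $[0,2]$ we have $\|f\|_{s_i}\le2\|f\|_{p_i1}$, and
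hence
\[
\|K_Lf\|_{s_1\infty}\le CL\|f\|_{p_11},\qquad
\|K_Lf\|_{s_2\infty}\le C\|f\|_{p_21}.
\]
As $s_1\ne s_2$, there are $c,w>0$ with $cw^{1/s_1}=1/L$ and $cw^{1/s_2}=1$.
Take $X=Y=[0,2]$, $d\mu=dx$, $d\nu=w\,dk$ and $T=cK_L$. Then \eqref{hyp} holds
with constants independent of $L$. But for $\Omega_t=\{x\in X:x\le t\}$ and
$1\le k\le2$,
\[
M_T\chi_X(k)\ge c\int_0^{k-e^{-L}}\frac{dx}{k-x}\ge cL .
\]
Thus $\|M_T\chi_X\|_{s_rq}\ge cLw^{1/s_r}=L^r$, while
$\|\chi_X\|_{p_rq}=2^{1/p_r}$.

To obtain a single operator, take the direct sum of these examples with
$L=2^n$, $n\ge1$, and multiply the $n$th kernel by $n^{-2}$. Let $\Omega_t$ be
the union of the corresponding sets. Then \eqref{hyp} holds because
$\sum n^{-2}<\infty$, and \eqref{main} fails because $n^{-2}2^{nr}\to\infty$.

\end{document}
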